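# Color-Coding the Farthest Solution: the Factor 1/2 for Max–Min Diversity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time $(1/2-\varepsilon)$-approximation for finding $k$ bases of a matroid that maximize the minimum pairwise Hamming distance, where $k$ is part of the input. The best previous polynomial-time ratio was $1/6$. The main step is a PTAS for the farthest basis problem, for which the best ratio was $1/3$. Both algorithms allow weighted distances and a hard cost budget on each basis. With a budget, every ratio above $1/2$ is NP-hard already for spanning trees, so the approximation threshold of the budgeted problem is exactly $1/2$. We also give a polynomial-time $(1/6-\varepsilon)$-approximation for diverse shortest paths, and a quasi-polynomial-time $(1/2-\varepsilon)$-approximation for diverse perfect matchings and related families.

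## 1. Introduction

Let $E$ be a set of $n\ge2$ elements with rational weights $w_e\ge0$ and rational costs $c_e$. Put $d(X,Y)=w(X\triangle Y)$. Given an implicit family $\mathcal B\subseteq2^E$ and a budget $C$, let
$$\mathcal F=\{Y\in\mathcal B: c(Y)\le C\},$$
which we assume is nonempty. We study two problems, with $k\ge2$.

- **Diversity.** Find $Y_1,\dots,Y_k\in\mathcal F$ maximizing $\min_{i<j}d(Y_i,Y_j)$. We call the optimum OPT.
- **Farthest Solution.** Given $X_1,\dots,X_k\subseteq E$, not necessarily distinct, find $Y\in\mathcal F$ maximizing $\min_i d(Y,X_i)$.

The *plain* versions have $w\equiv1$ and no budget. Polynomial time means polynomial in $k$ and the input size $N$. Throughout, $0<\varepsilon<1/6$.

### Previous results

Hanaka, Kobayashi, Kurita and Otachi [1] maximize the *sum* of the distances between $k$ matroid bases in polynomial time. They treat the *minimum* distance exactly by color-coding, in time exponential in $k$ times the solution size. They do not consider approximation. Later exact algorithms for bases, perfect matchings and shortest paths are fixed-parameter tractable in $k+\mathrm{OPT}$ [3–6].

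The best approximation results are due to Goswami, Livanos, Manurangsi, Merino, Park and Srinivasan [2] (November 2026). Their algorithms are randomized and concern the plain problems on matroids.

| Problem | Polynomial time [2] | Time $n^{O(\varepsilon^{-2}\log k)}$ [2] | Polynomial time, this paper |
|---|---|---|---|
| Farthest basis | $1/3$ | $1-\varepsilon$ | $1-\varepsilon$ |
| Diverse bases | $1/6$ | $1/2-\varepsilon$ | $1/2-\varepsilon$ |

For Diversity they also obtain $1/4$ for spanning trees in graphs of bounded arboricity, and $1/2$ when the basis-exchange graph is vertex-transitive.

A budget models the search for diverse *near-optimal* solutions; see the survey [8]. Gao et al. [7] approximate this version for the sum of distances. For the minimum distance, I know of no earlier constant-factor algorithm with time subexponential in $k$ for budgeted bases, shortest paths or perfect matchings.

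### New results

**Theorem 1.** Let $\mathcal B$ be the bases of a matroid given by an independence oracle. For arbitrary weights, costs and budget, Farthest Solution has a deterministic $(1-\varepsilon)$-approximation, and Diversity has a deterministic $(1/2-\varepsilon)$-approximation. Both run in time
$$n^{O(\varepsilon^{-2})}\,k^{O(\varepsilon^{-2}\log(1/\varepsilon))}\,\mathrm{poly}(N).$$
The budget is never exceeded.

For Farthest Solution, time $f(\varepsilon)\,\mathrm{poly}(N,k)$ is impossible unless FPT = W[1], because the plain problem is W[1]-hard when parameterized by the distance [2].

**Theorem 2.** For spanning trees with $w\equiv1$, costs in $\{0,\dots,6\}$, a budget and $k\le2n$, it is NP-hard to distinguish $\mathrm{OPT}\ge4$ from $\mathrm{OPT}\le2$. Hence no polynomial-time algorithm has ratio above $1/2$ unless P = NP.

**Theorem 3.** For $s$–$t$ paths in an acyclic digraph, with arbitrary weights, costs and budget, Diversity has a randomized $(1/6-\varepsilon)$-approximation in time $k^{O(\varepsilon^{-4})}\mathrm{poly}(N)$.

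This covers shortest paths in any graph with positive lengths, since they are exactly the $s$–$t$ paths of an acyclic digraph.

Call $\mathcal B$ *algebraic* if some polynomial
$$\Gamma(t)=\sum_{Y\in\mathcal B}\kappa_Y\prod_{e\in Y}t_e,\qquad \kappa_Y\in\mathbb Q\setminus\{0\},$$
can be evaluated at rational points in polynomial time. Examples are perfect matchings in general graphs (Pfaffians), arborescences (the matrix-tree theorem), common bases of two matroids represented over $\mathbb Q$ (Cauchy–Binet), and paths in acyclic digraphs.

**Theorem 4.** For algebraic families with arbitrary weights and integer costs given in unary, Farthest Solution has a randomized $(1-\varepsilon)$-approximation, and Diversity has a randomized $(1/2-\varepsilon)$-approximation. Both run in time $(Nk/\varepsilon)^{O(\varepsilon^{-2}\log^4k)}$.

The randomized algorithms succeed with probability at least $2/3$.

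### The idea

We start from the observation in [1] that a random coloring, in the sense of [9], can *certify distance*. Once the coloring is right, any solution that uses the right colors is far from the others. It then suffices to find a single solution with prescribed colors.

In [1] the coloring must be right on all elements of all $k$ solutions. We find one solution at a time, and look only at its difference from the nearest earlier solution $X$. As in random separation [10], we use two colors: a new solution may differ from $X$ on *blue* elements but not on *red* ones. If blue is rare enough, a blue change cannot move us much closer to another earlier solution than the optimal change does. We show that the optimal change still survives with probability $1/\mathrm{poly}(k)$. For Theorem 4 we color the distance constraints instead of the elements.

## 2. Three reductions

To "guess" means to try all possibilities, discard infeasible outputs and keep the best. Randomized subroutines are amplified in the same way. We assume the optimum is positive, since otherwise any feasible output is optimal.

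**Small integer weights.** The optimum $v$ of either problem is the weight of a set. So one of the numbers $\Delta=2^jw_e$, with $0\le j\le\lceil\log_2n\rceil$, satisfies $v\le\Delta<2v$. Guess it, and put $u=\varepsilon\Delta/n$ and $w'_e=\lfloor\min(w_e,\Delta)/u\rfloor$. The resulting distance $d'$ satisfies
$$\min(d,\Delta)-\varepsilon\Delta\le ud'\le d.$$
Replacing $w$ by $w'$ therefore loses at most a factor $1-2\varepsilon$. From now on the weights are integers at most $n/\varepsilon$, and we can guess the optimum exactly.

**Farthest-first insertion** [11]. An $\alpha$-approximation for Farthest Solution gives an $\alpha/2$-approximation for Diversity. Start with any feasible set, and add an approximately farthest set $k-1$ times. Each set already chosen is at distance less than $\mathrm{OPT}/2$ from at most one member of an optimal $k$-tuple. So, while fewer than $k$ sets have been chosen, some feasible set is at distance at least $\mathrm{OPT}/2$ from all of them.

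**Localization.** Let $Y^*$ be an optimal farthest solution, with value $D$. Guess $D$, and guess an input set $X\in\{X_1,\dots,X_k\}$ with $d(Y^*,X)=D$. For a candidate $Y$ we always write $Z=Y\triangle X$, and $Z^*=Y^*\triangle X$. Put
$$A_i=X_i\triangle X,\qquad b_i=w(A_i)/2,\qquad I=\{i:w(A_i)\le2D\}.$$
Then
$$d(Y,X_i)=w(Z)+2b_i-2w(Z\cap A_i).\tag{1}$$
In particular,
$$w(Z^*)=D,\qquad w(Z^*\cap A_i)\le b_i\quad\text{for all }i.\tag{2}$$
Call $Y$ **$\alpha$-good** if $|w(Z)-D|\le\alpha D$ and $w(Z\cap A_i)\le b_i+\alpha D$ for all $i\in I$.

**Lemma 5.** An $\alpha$-good set is at distance at least $(1-3\alpha)D$ from every $X_i$.

*Proof.* For $i\in I$, use (1). For $i\notin I$, we have $d(Y,X_i)\ge w(A_i)-w(Z)\ge(1-\alpha)D$. ∎

It thus suffices to find an $O(\varepsilon)$-good feasible set and then rescale $\varepsilon$.

## 3. Matroids: proof of Theorem 1

Choose $\eta=2^{-g}$, with $g$ an integer, such that $\varepsilon/38<\eta\le\varepsilon/19$. Let $L=\lceil\ln(8k)\rceil\ge3$. Call an element

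- *small* if $w_e\le\eta^2D/L$,
- *large* if $w_e>\eta^2D/3$,
- *medium* otherwise.

The set $H$ of large elements of $Z^*$ has size at most $3/\eta^2$, and we guess it. We control the overlaps with the sets $A_i$ by coloring on the medium elements, and by rounding on the small ones.

### 3.1 Coloring

**Lemma 6.** In time $k^{O(\eta^{-2}\log(1/\eta))}\mathrm{poly}(N)$ we can deterministically construct a list of sets of medium elements with the following property. For every set $S$ of medium elements with $w(S)\le D$, some listed set $K$ satisfies
$$S\subseteq K,\qquad w\big((K\setminus S)\cap A_i\big)\le3\eta D\quad\text{for all }i\in I.$$

*Proof.* Let $\lambda=L/(\eta D)$. Give each medium element $e$ its own $g+\lceil2\lambda w_e\rceil$ random bits, and color it blue if they all equal 1. Let $K$ be the blue set.

A set of medium elements of weight at most $3D$ has at most $3L/\eta^2$ members. It therefore owns at most
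$$\ell=\lceil3(g+1)L/\eta^2+6L/\eta\rceil$$
bits.

First suppose the bits are independent and uniform. Then $e$ is blue with probability $p_e\le\eta\exp(-\lambda w_e)$, so $p_e(\exp(\lambda w_e)-1)\le\eta\lambda w_e$. Fix $S$, and for $i\in I$ let $U_i=w((K\setminus S)\cap A_i)$. We obtain
$$\mathbb E\exp(\lambda U_i)\le\prod_{e\in A_i}(1+\eta\lambda w_e)\le\exp(2\eta\lambda D)=\exp(2L).$$
By Markov's inequality, $\Pr[U_i>3\eta D]\le\exp(-L)\le1/(8k)$.

The event $\mathcal E=\{S\subseteq K\}$ has probability $p\ge2^{-\ell}$ and is independent of $U_i$. Hence $\mathcal E_i=\mathcal E\cap\{U_i>3\eta D\}$ has probability at most $p/(8k)$. Since $w(S\cup A_i)\le3D$, each of the events $\mathcal E$ and $\mathcal E_i$ depends on at most $\ell$ bits.

Naor and Naor [12] construct, in time $\mathrm{poly}(M,2^\ell,1/\delta)$, a multiset of $M$-bit strings in which any $\ell$ or fewer coordinates of a random member are within total variation distance $\delta$ of uniform. Use this with $M\le n\ell$ and $\delta=2^{-\ell}/(4k)$. Under the new distribution,
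$$\Pr\Big[\mathcal E\setminus\bigcup_i\mathcal E_i\Big]\ge p-\delta-k\Big(\frac p{8k}+\delta\Big)\ge\frac{7p}8-\frac p2>0.$$
So it suffices to list the blue set of every string. ∎

Take $S$ to be the set of medium elements of $Z^*$, and guess the corresponding $K$ from the list.

### 3.2 Rounding

Let $P$ be the base polytope, and identify sets with their incidence vectors. We use three standard facts [13].

1. Linear programs over $P$ with additional explicit constraints are solvable in polynomial time.
2. A rational point of $P$ can be written as a convex combination of bases in polynomial time.
3. For bases $B_1\ne B_2$, there are $a\in B_1\setminus B_2$ and $b\in B_2\setminus B_1$ such that $B_1-a+b$ and $B_2-b+a$ are both bases.

For $y\in P$, put $z_e(y)=y_e$ if $e\notin X$, and $z_e(y)=1-y_e$ if $e\in X$. Define
$$W_R(y)=\sum_{e\in R}w_ez_e(y).$$
For a basis $Y$ we have $W_R(Y)=w(Z\cap R)$.

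The next lemma is swap rounding [14], derandomized with a concave pessimistic estimator in the manner of [15].

**Lemma 7.** Let $x\in P$ be rational. Let $R_1,\dots,R_m$ be sets, each contained in $X$ or in $E\setminus X$, with $W_{R_j}(x)\le2D$. Let $\pi_j,\tau_j$ be positive rationals with
$$\sum_j\pi_j\le\tfrac12,\qquad w_e\le\tau_j\ \text{ for }e\in R_j,\qquad\tau_j\ln(1/\pi_j)\le\eta^2D.$$
In polynomial time we can find a basis $Y$ that lies in every face of $P$ containing $x$ and satisfies $|W_{R_j}(Y)-W_{R_j}(x)|\le4\eta D$ for all $j$.

*Proof.* Put $\theta_j=\eta/\tau_j$ and
$$g_j^\pm(y)=\prod_{e\in R_j}\big(1\pm\theta_jw_ez_e(y)\big),\qquad
\Phi(y)=\sum_j\pi_j\left(\frac{g_j^+(y)}{g_j^+(x)}+\frac{g_j^-(y)}{g_j^-(x)}\right).$$
All factors are positive on $P$, and $\Phi(x)\le1$.

Along a direction $\mathbf 1_b-\mathbf 1_a$, at most two factors of $g_j^\pm$ change. If two change, their slopes have opposite signs, because $R_j$ lies inside $X$ or inside its complement. So $\Phi$ is concave on every segment of $P$ in such a direction.

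Starting from $y=x$, maintain a convex combination $y=\sum_s\rho_sB_s$ with positive coefficients. If $B_1=B_2$, merge the two terms. Otherwise take $a,b$ from fact 3. Performing the exchange in $B_1$ or in $B_2$ moves $y$ to, respectively,
$$y+\rho_1(\mathbf 1_b-\mathbf 1_a)\quad\text{or}\quad y-\rho_2(\mathbf 1_b-\mathbf 1_a).$$
The point $y$ lies strictly between these two points of $P$. So both lie in every face containing $y$, and at one of them $\Phi$ is at most $\Phi(y)$. Move to that one. Each move decreases $|B_1\setminus B_2|$, so after polynomially many steps we reach a basis $Y$ with $\Phi(Y)\le1$.

Fix $j$ and drop the index. Write $W=W_R(Y)$ and $\mu=W_R(x)$. We have $g^\pm(Y)\le g^\pm(x)/\pi$. Since $\theta w_e\le\eta$ on $R$, and $u-u^2\le\ln(1+u)\le u$ for $|u|\le1/2$, taking logarithms gives
$$\pm\theta W-\eta\theta W\le\pm\theta\mu+\ln(1/\pi).$$
Hence $|W-\mu|\le\eta W+\eta D$. As $\mu\le2D$ and $\eta\le1/4$, this implies $W\le3D$, and then $|W-\mu|\le4\eta D$. ∎

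### 3.3 The algorithm

Let $Q$ be the face of $P$ on which

- $z_e=1$ for $e\in H$;
- $z_e=0$ for large $e\notin H$ and for medium $e\notin K$.

Then $Y^*\in Q$. Let $A_i^{\rm s}$ be the set of small elements of $A_i$. Define affine functions $a_j$ and bounds $\beta_j$, for $j\in I\cup\{+,-\}$, by
$$a_i=W_{A_i^{\rm s}},\qquad\beta_i=b_i+3\eta D-w\big(A_i\cap(H\cup K)\big)\qquad(i\in I),$$
$$a_\pm=\pm W_E,\qquad\beta_\pm=\pm D.$$
We have $a_j(Y^*)\le\beta_j$ for all $j$. For $j=\pm$ this is (2). For $i\in I$, (2) and Lemma 6 give
$$a_i(Y^*)\le b_i-w\big(A_i\cap(H\cup S)\big)\le\beta_i.$$

Compute an optimal solution $x$ of the relaxed program
$$\min\{c\cdot y:\ y\in Q,\ \ a_j(y)\le\beta_j+8\eta D\ \text{ for all }j\}.\tag{3}$$
Apply Lemma 7 to $x$ with the following sets.

- For each $i\in I$, take $A_i^{\rm s}\cap X$ and $A_i^{\rm s}\setminus X$, with $\pi=1/(8k)$ and $\tau=\eta^2D/L$.
- Take the non-large elements inside $X$ and the non-large elements outside $X$, with $\pi=1/8$ and $\tau=\eta^2D/3$.

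The hypotheses hold because $w(A_i)\le2D$, $W_E(x)\le D+8\eta D\le2D$ and $\ln8<3$. The resulting basis $Y$ lies in $Q$, where the large elements are fixed. Therefore
$$|a_j(Y)-a_j(x)|\le8\eta D\quad\text{for all }j.\tag{4}$$

**Distance.** By (3) and (4), $|w(Z)-D|\le16\eta D$. Every non-small element of $Z$ lies in $H\cup K$. So for $i\in I$,
$$w(Z\cap A_i)\le a_i(Y)+w\big(A_i\cap(H\cup K)\big)\le b_i+19\eta D.$$
Thus $Y$ is $\varepsilon$-good.

**Cost.** We use a Lagrangian argument in the spirit of Ravi and Goemans [16]. By LP duality there are multipliers $\nu_j\ge0$ such that $x$ minimizes $c\cdot y+\sum_j\nu_ja_j(y)$ over $Q$, and $a_j(x)=\beta_j+8\eta D$ whenever $\nu_j>0$. The minimizers form a face of $P$ containing $x$, so $Y$ is also a minimizer. Hence
$$c(Y)+\sum_j\nu_ja_j(Y)\le c(Y^*)+\sum_j\nu_ja_j(Y^*).$$
Whenever $\nu_j>0$, (4) gives $a_j(Y)\ge\beta_j\ge a_j(Y^*)$. It follows that $c(Y)\le c(Y^*)\le C$.

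**Time.** There are $n^{O(\eta^{-2})}$ choices of $H$, and Lemma 6 bounds the number of choices of $K$. All other steps take polynomial time. The reductions of Section 2 now give Theorem 1. ∎

## 4. Hardness: proof of Theorem 2

We reduce from 3-SAT with three literal occurrences in each clause.

**The graph.** For a variable with $m\ge1$ occurrences, create a cycle of length $3m$ and fix a direction around it. Assign every third vertex to one occurrence of the variable. For such an *occurrence vertex* $u$, let $f_u$ be the cycle edge entering $u$ if the occurrence is positive, and the cycle edge leaving $u$ if it is negative. Join each cycle vertex $v$ to a common root by an edge $a_v$.

For each clause, with occurrence vertices $u_1,u_2,u_3$, add two vertices $p_1,p_2$ and the edges
$$a_{p_j}=p_ju_j,\qquad g_j=p_ju_{j+1}\qquad(j=1,2).$$
The $a$-edges form a spanning tree $T$ of the graph built so far. Finally, attach one new vertex to the root by two parallel edges $q_1,q_2$.

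**The costs.** *Mark* the edges $a_u$ and $f_u$ for all occurrence vertices $u$, and mark all the edges $g_j$.

- An edge of $T$ costs 1 if marked and 0 otherwise.
- Edge $q_1$ costs 0 and edge $q_2$ costs 2.
- Any other edge costs 5 if marked and 6 otherwise.

Set $C=c(T)+6$. Let $k$ be $|T|$ plus the number of marked edges of $T$.

**The feasible trees.** Let $J$ be the bipartite graph that joins $a\in T$ to $b\notin T\cup\{q_1,q_2\}$ when $a$ lies on the fundamental cycle of $b$. In $J$, a cycle edge $vv'$ has neighbors $a_v,a_{v'}$, and $g_j$ has neighbors $a_{p_j},a_{u_j},a_{u_{j+1}}$.

Every spanning tree contains exactly one of $q_1,q_2$. Replacing an edge of $T$ increases the cost by 4, 5 or 6, and the increase is 4 exactly when both edges are marked. So the feasible trees are $T+q_1$, $T+q_2$, and
$$[a,b,j]=T-a+b+q_j\qquad(ab\in J),$$
where $j=2$ is allowed exactly when $a$ and $b$ are both marked. The distance between two such triples is twice the number of coordinates in which they differ.

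Group the triples into $k$ classes according to $(a,j)$. Put $T+q_j$ into any one class with that $j$. Distances within a class are at most 2, so $k$ trees at pairwise distance at least 4 contain exactly one tree from each class. They cannot include $T+q_j$: it is within distance 2 of every feasible tree containing $q_j$, and each $j$ has at least two classes.

Consequently, $\mathrm{OPT}\ge4$ if and only if $J$ has two edge-disjoint matchings such that

- $M_1$ covers all of $T$;
- $M_2$ covers all marked members of $T$ and matches only marked edges.

**Equivalence with satisfiability.** The matching $M_1$ must match each $a_{p_j}$ to its only neighbor $g_j$. On each variable cycle it then has exactly two options. It matches every $a_v$ to the edge leaving $v$, which we read as *true*, or every $a_v$ to the edge entering $v$, which we read as *false*. So the choices of $M_1$ are the truth assignments. The pair $a_uf_u$ is absent from $M_1$ exactly when the literal at $u$ is true.

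In a clause, $M_2$ must match $a_{u_1},a_{u_2},a_{u_3}$. Their marked neighbors are $g_1$, $g_2$ and their private neighbors $f_{u_j}$. So $M_2$ must use some pair $a_{u_j}f_{u_j}$, which requires a true literal. Conversely, if one such pair is available, the other two edges can be matched to $g_1$ and $g_2$ by pairs outside $M_1$.

Thus $\mathrm{OPT}\ge4$ exactly when the formula is satisfiable. Otherwise $\mathrm{OPT}\le2$, because all distances are even. ∎

## 5. Paths: proof of Theorem 3

Number the edges. The *canonical* $u$–$v$ path is the cheapest one, with ties broken by minimizing $\sum_e2^{\mathrm{index}(e)}$. Subpaths of canonical paths are canonical. As the graph is acyclic, the common edges of two canonical paths therefore form a single, possibly empty, subpath.

Let $h=\lceil\varepsilon^{-2}\ln k\rceil$. A *piece* is a canonical path or a single edge. Let $\mathcal F_h$ consist of the paths in $\mathcal F$ that are concatenations of at most $2h$ pieces. It contains the canonical $s$–$t$ path.

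The distance from a path to a fixed edge set is a constant plus a sum of terms $\pm w_e$ along the path. This sum takes polynomially many values, so a dynamic program can track it while minimizing cost.

**Lemma 8.** If all $X_i\in\mathcal F_h$, then Farthest Solution over $\mathcal F_h$ has a randomized $(1-3\varepsilon)$-approximation in time $k^{O(\varepsilon^{-4})}\mathrm{poly}(N)$.

*Proof.* Localize as in Section 2. For $i\in I$, list the edges of $A_i\setminus Z^*$ as follows: first those on $X_i$ in path order, then those on $X$ in path order. These lists are used only in the analysis.

We claim that for every $Y\in\mathcal F_h$, the set $Z$ meets each list in at most $8h$ intervals. The pieces of a path span consecutive intervals of a topological order. So for two paths in $\mathcal F_h$, at most $4h-1$ pairs of pieces can share an edge, and each such pair shares one subpath. Hence $Y\cap X_i$ consists of at most $4h-1$ subpaths of $X_i$, and $X\setminus Y$ consists of at most $4h$ subpaths of $X$. The claim follows.

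Put $\sigma=\varepsilon D/(32h)$. Cut each list into *cells* by repeatedly removing the longest prefix of weight at most $\sigma$, or a single edge if the first edge is heavier than $\sigma$. Any two consecutive cells weigh more than $\sigma$ together. So a list has at most $M=128h/\varepsilon+1$ cells. By the claim, $Z$ meets at most $16h$ cells of a list without containing them. These cells are not single edges, so their total weight is at most $16h\sigma=\varepsilon D/2$.

Let $\lambda=2(M+\ln(2k))/(\varepsilon D)$, and fix a rational $p\in[\exp(-2\lambda),\exp(-\lambda)]$. Color each edge blue independently with probability $p^{w_e}$, and red otherwise. Consider two events.

1. $Z^*$ is entirely blue. This has probability at least $\exp(-2\lambda D)=k^{-O(\varepsilon^{-4})}$.
2. No list has an entirely blue union of cells of weight at least $\varepsilon D/2$. This fails with probability at most $k2^M\exp(-\lambda\varepsilon D/2)\le1/2$.

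The events depend on disjoint sets of edges, so both hold with probability $k^{-O(\varepsilon^{-4})}$. Suppose they do.

Find any $Y\in\mathcal F_h$ such that $Z$ is blue and $w(Z)=D$. One exists, namely $Y^*$. To find one, give red edges weight $D+1$ and compute a cheapest path of at most $2h$ pieces at distance exactly $D$ from $X$. The dynamic program has states (vertex, number of pieces, signed weight).

By event 2 and the bound on partially met cells, $w(Z\cap(A_i\setminus Z^*))\le\varepsilon D$ for every $i\in I$. By (2), $Y$ is $\varepsilon$-good. Repeat the coloring $k^{O(\varepsilon^{-4})}$ times and apply Lemma 5. ∎

Now guess OPT and put $\delta=\mathrm{OPT}/(3h)$. Call a path a *detour* if it is at distance at least $\delta$ from the canonical path with the same ends. Compute a cheapest detour for every pair of ends that has one. From these, compute a cheapest $s$–$t$ path that begins with $h$ consecutive detours, if there is one.

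**Case 1: such a path exists and has cost at most $C$.** Replacing any subset of its $h$ detours by canonical paths preserves feasibility. Different detours span internally disjoint intervals of the topological order, so their contributions to distances add.

Choose $k$ subsets independently and uniformly. By Hoeffding's inequality, a given pair differs in fewer than $(1/2-\varepsilon)h$ positions with probability at most $\exp(-2\varepsilon^2h)\le k^{-2}$. So with probability at least $1/2$, all pairwise distances are at least
$$(1/2-\varepsilon)h\delta=(1/2-\varepsilon)\,\mathrm{OPT}/3.$$

**Case 2: otherwise.** Take any $Y\in\mathcal F$, and repeatedly cut off the shortest prefix that is a detour. This yields at most $h-1$ detours and a remainder that is not a detour. By minimality, each of these detours ceases to be one when its last edge is removed.

Replace each of these shortened prefixes, and the remainder, by the canonical path with the same ends. The cost does not increase, so the result lies in $\mathcal F_h$. It is within distance $h\delta=\mathrm{OPT}/3$ of $Y$.

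Applying this to an optimal $k$-tuple shows that $\mathcal F_h$ contains $k$ paths at pairwise distance at least $\mathrm{OPT}/3$. Farthest-first insertion in $\mathcal F_h$, using Lemma 8, achieves $(1-3\varepsilon)\,\mathrm{OPT}/6$. ∎

## 6. Algebraic families: proof of Theorem 4

Localize as in Section 2. Interpolation can impose a few linear constraints on the monomials of $\Gamma$, as in exact matching algorithms [17]. Imposing all $k$ constraints this way takes time $N^{O(k)}$. We show that, after randomly coloring the constraints, inclusion–exclusion can be cut off at polylogarithmic depth and still cancel *every* bad solution exactly.

Put $L=\lceil\log_2(4k)\rceil$, $\gamma=\varepsilon/(2L)$ and $T=\lfloor2/\gamma^2\rfloor$. The first lemma is a perceptron covering argument; compare [18].

**Lemma 9.** There is a set $\mathcal V\subseteq\mathbb R^I$ of size at most $(2k+1)^T$ such that, for every $Z$ with $w(Z)\le D$, some $v\in\mathcal V$ satisfies $|v_i-w(Z\cap A_i)|\le\gamma D$ for all $i\in I$.

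*Proof.* Use the positive semidefinite form $\langle x,y\rangle=D^{-1}\sum_ew_ex_ey_e$. Then $\|\mathbf 1_Z\|^2\le1$, and $\|\mathbf 1_{A_i}\|^2\le2$ for $i\in I$.

Start with $u=0$. While $|\langle\mathbf 1_Z-u,\mathbf 1_{A_i}\rangle|>\gamma$ for some $i\in I$, add $\pm(\gamma/2)\mathbf 1_{A_i}$ to $u$, using the sign of that inner product. Each step decreases $\|\mathbf 1_Z-u\|^2$ by more than $\gamma^2-\gamma^2/2$. So there are at most $T$ steps, and at most $(2k+1)^T$ possible final vectors $u$. Take $v_i=D\langle u,\mathbf 1_{A_i}\rangle$. ∎

Color the constraints with random levels: put $I_0=I$, and obtain $I_{j+1}$ by keeping each member of $I_j$ independently with probability $1/2$. For $0\le j\le L$, define
$$s_j=2\gamma D(L-j),\qquad V_j(Z)=\{i\in I_j:\ w(Z\cap A_i)>b_i+s_j\}.$$
Note that $s_0=\varepsilon D$. Let
$$m=\lceil\log_2(4L(2k+1)^T)\rceil=O(\varepsilon^{-2}\log^3k).$$
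The next lemma is a sampling argument in the style of Clarkson and Shor [19].

**Lemma 10.** With probability at least $1/2$, the following holds for all $Z$ with $w(Z)\le D$ simultaneously. If $V_0(Z)\ne\emptyset$, then $1\le|V_j(Z)|\le m$ for some $j<L$.

*Proof.* For $v\in\mathcal V$ and $j<L$, let
$$U_j(v)=\{i\in I_j:v_i>b_i+s_j-\gamma D\}.$$
Given $I_j$, if this set has more than $m$ members, it misses $I_{j+1}$ with probability at most $2^{-m}$. By a union bound, with probability at least $3/4$ every such set of size more than $m$ meets $I_{j+1}$. Also, $I_L=\emptyset$ with probability at least $3/4$. Assume both events hold.

Given $Z$ with $V_0(Z)\ne\emptyset$, take $v$ from Lemma 9. Let $j$ be the largest index with $V_j(Z)\ne\emptyset$. Then $j<L$ and $V_j(Z)\subseteq U_j(v)$. If $|V_j(Z)|>m$, there is some $i\in U_j(v)\cap I_{j+1}$. It satisfies
$$w(Z\cap A_i)>b_i+s_j-2\gamma D=b_i+s_{j+1},$$
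so $i\in V_{j+1}(Z)$. This contradicts the choice of $j$. ∎

Assume the conclusion of Lemma 10, and define
$$f(Z)=\prod_{j=0}^{L-1}\ \sum_{\substack{J\subseteq I_j\\|J|\le m}}(-1)^{|J|}\,\mathbf 1[J\subseteq V_j(Z)].$$
The $j$th factor equals 1 if $V_j(Z)$ is empty, and 0 if $1\le|V_j(Z)|\le m$. Hence $f(Z^*)=1$ by (2), while $f(Z)=0$ whenever $w(Z)=D$ and $V_0(Z)\ne\emptyset$. So the multilinear polynomial
$$R(t)=\sum_{Y\in\mathcal F:\ w(Z)=D}f(Z)\,\kappa_Y\prod_{e\in Y}t_e$$
is nonzero, and each of its monomials is an $\varepsilon$-good feasible set.

**Evaluating $R$.** Expanding $f$ writes $R$ as a signed sum of at most $(k+1)^{mL}$ polynomials. Each consists of those terms of $\Gamma$ that satisfy conditions on $r\le mL+2$ integer linear forms $\phi_j(Y)=\sum_{e\in Y}\phi_{j,e}$. One form is the cost. The others equal $w(Z)$ or some $w(Z\cap A_i)$, up to additive constants. All their values lie in $[-U,U]$, where $U=\mathrm{poly}(N,1/\varepsilon)$.

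Fix a rational point $t$. In $\Gamma$, substitute $t_e\prod_j\xi_j^{\phi_{j,e}}$ for $t_e$, and multiply by $\prod_j\xi_j^U$. The result is a polynomial of degree at most $2U$ in each $\xi_j$. Its coefficients group the terms of $\Gamma(t)$ by the values of the forms. Interpolate on $\{1,\dots,2U+1\}^r$ and add up the coefficients that meet the conditions. In this way we evaluate $R(t)$ in time $(Nk/\varepsilon)^{O(mL)}$.

**Extracting a monomial.** Go through the elements one at a time, and permanently set $t_e=0$ whenever the polynomial remains nonzero. Test this by random evaluation, using the Schwartz–Zippel lemma. At the end, every surviving variable occurs in every surviving monomial. So the surviving variables form a monomial of $R$.

Since $mL=O(\varepsilon^{-2}\log^4k)$, the reductions of Section 2 give Theorem 4. ∎

## 7. What remains open

Theorems 1 and 2 determine the approximation threshold for budgeted spanning trees and matroid bases. The hardness proof needs the budget. For the plain problem, Theorem 1 improves the ratio from $1/6$ to $1/2-\varepsilon$, but I do not show that this ratio is optimal. It also remains open whether $1/2-\varepsilon$ is achievable in polynomial time for paths and perfect matchings.
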